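# Approximate Positive Factorization With and Without Real Rank Zero

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Every complex matrix with positive determinant is a product of five positive definite matrices (C.S. Ballantine [3]). The corresponding approximation problem was studied for Hilbert space operators by M. Khalkhali, C. Laurie, B. Mathes, and H. Radjavi [11], and for C\*-algebras by G.J. Murphy and N.C. Phillips [14]. In the terminology of [14], a unital C\*-algebra has the *approximate positive factorization property* (APFP) if the finite products of its positive elements are dense.

The main theorem of [14], Theorem 4.9, concerns infinite-dimensional simple unital direct limits of finite direct sums of algebras $C(X,M_r)$, with slow dimension growth as in [4]. Such a limit has the APFP exactly when it has real rank zero and trivial $K_1$, and eleven positive factors then suffice. Murphy and Phillips asked two questions about general simple algebras. L. Robert [17] answered the first by proving:

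*A unital C\*-algebra $A$ has the APFP if and only if it has no nonzero finite-dimensional representations, its stable rank is one, $K_1(A)=0$, and $K_0(A)$ has dense image in the continuous affine functions on the tracial state space.*

Robert's theorem gives no bound on the number of factors. It also leaves open the second question, Question 4.13 of [14]: must a simple unital C\*-algebra with the APFP have real rank zero?

We show that eleven can be replaced by **four**, which is optimal. This holds for every unital C\*-algebra of real rank zero with the APFP. No simplicity, nuclearity, or comparison hypothesis is needed.

We then answer Question 4.13 in the **negative**, with two examples. The first is a direct limit of precisely the kind considered in [14], except that the ratios of dimension to matrix size, instead of tending to zero, stay below a prescribed $\varepsilon>0$. Thus slow dimension growth cannot be weakened to any positive bound on these ratios. The second is a simple nuclear algebra with the APFP whose only projections are $0$ and $1$. Both have a unique tracial state. Whether four factors always suffice in the absence of real rank zero remains open.

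The examples combine J. Villadsen's two constructions: the coordinate projections of [21], which are compatible with stable rank one, and the twisted point evaluations of [22], which give a unique trace. To remain within full matrix algebras, we need twisting bundles that add up to a trivial bundle. We obtain them from a calculation with Jack polynomials.

Section 2 contains the factorization theorem. The bundles are constructed in §3 and the examples in §4. These two sections do not depend on §2.

## 2. Four factors

**2.1. Notation.** Let $A$ be a nonzero unital C\*-algebra. We write $\mathrm{Inv}_0(A)$ and $U_0(A)$ for the identity components of its invertible and unitary groups, and $P_n(A)$ for the set of products of $n$ positive elements. The identity
$$sabs^{-1}=(sas^*)\big((s^{-1})^*bs^{-1}\big)$$
shows that $P_4(A)$ and its closure $P_4(A)^-$ are invariant under similarity. An idempotent is *full* if it generates $A$ as an ideal, or equivalently, if no irreducible representation annihilates it. The symbols $\sim$ and $\precsim$ denote Murray–von Neumann equivalence and subequivalence.

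Real rank zero passes to corners and matrix algebras [5]. It also implies *Riesz refinement* [23, 2]: if orthogonal sums of projections satisfy $\sum p_i\sim\sum q_j$, then there are orthogonal decompositions $p_i=\sum_jp_{ij}$ and $q_j=\sum_iq_{ij}$ with $p_{ij}\sim q_{ij}$. We begin with three consequences.

**2.2. Lemma.** *Let $A$ be unital with real rank zero. Let $q_1,\dots,q_l$ be orthogonal projections with full sum, and let $p_1,\dots,p_k$ be projections. Then all of these can be partitioned into finitely many projections, called pieces, so that every piece of every $p_j$ is equivalent to a piece of some $q_i$.*

*Proof.* Each $p_j$ is subequivalent to a direct sum of copies of the $q_i$. Hence it is an orthogonal sum of projections $r$, each subequivalent to some $q_i$. Each $r$ gives a partition of that $q_i$ into a copy of $r$ and its complement. Refining successively against these finitely many partitions, we partition the $q_i$ so that every $r$ is equivalent to a sum of pieces. Partition each $r$ accordingly. ∎

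**2.3. Lemma.** *Let $A$ be unital, with real rank zero and no nonzero finite-dimensional representations. Let $n\ge1$.*

(1) *Every full projection is a sum of $n$ orthogonal full projections.*

(2) *Let $F\subseteq A$ be a commutative finite-dimensional unital C\*-subalgebra, and let $g_1,\dots,g_m\in F$ be projections that are full in $A$. Then $F$ lies in a finite-dimensional C\*-subalgebra in which every $g_i$ is full and every simple summand has matrix size at least $n$.*

*Proof.* (1) Perera and Rørdam [15] proved that a unital algebra of real rank zero with no nonzero representation of dimension less than $n$ contains a unital finite-dimensional subalgebra whose summands all have size at least $n$. If $e$ is full, this applies to $eAe$, since $A$ is a full corner of a matrix algebra over $eAe$. Partition $e$ into $n$ projections of this subalgebra, each nonzero in every summand.

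(2) By (1) and refinement, we may enlarge $F$ to contain $n$ orthogonal projections that are full in $A$. Add them to the list of the $g_i$; their fullness in the final subalgebra will give the size condition. Fullness persists under unital inclusions. So it suffices to treat one projection $g$, provided we allow $F$ to be noncommutative.

Choose minimal projections $f_1,\dots,f_k$, one in each summand of $F$, such that $f_1,\dots,f_l\le g$ and $g$ vanishes in the other summands. Then $f_1+\dots+f_l$ is full in $A$. Apply Lemma 2.2 to $f_1,\dots,f_l$ and $f_{l+1},\dots,f_k$, and choose matrix units linking equivalent pieces. This gives a finite-dimensional algebra $F_0$ with identity $\sum_jf_j$, containing every $f_j$, in which $f_1+\dots+f_l$ is full.

Let $(w_a)$ be the first columns of systems of matrix units for the summands of $F$, with initial projections among the $f_j$. The span of the sets $w_aF_0w_b^*$ is a finite-dimensional C\*-algebra containing $F$ and $F_0$. It is generated as an ideal by $F_0$, and therefore by $g$. ∎

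**2.4. Lemma.** *Let $A$ be unital with real rank zero, let $e,q$ be full projections, let $z\in qAe$, and let $\delta>0$. There are $z'\in qAe$ and a full projection $e_0\le e$ such that $\|z'-z\|<2\delta$ and $e_0z'^*z'e_0$ is invertible in $e_0Ae_0$.*

*Proof.* Apply Lemma 2.2 to $q$ and $e$, and keep one piece of $e$ from each equivalence class. The sum is a full projection $e_1\le e$ with $e_1\precsim q$.

Approximate $e_1z^*ze_1$ within $\delta^2/4$ by a selfadjoint element of $e_1Ae_1$ with finite spectrum, and cut its spectrum at $\delta^2/2$. We obtain $e_1=e'+e''$ with
$$e'z^*ze'\ge\tfrac14\delta^2e',\qquad \|ze''\|<\delta .$$
The range projection $f$ of $ze'$ belongs to $A$ and satisfies $e'\sim f\le q$. Since $e''\precsim q$, we can write $e''=g_1+g_2$ with $g_1\precsim f$ and $g_2\precsim q-f$. Choose $v$ with $v^*v=g_2$ and $vv^*\le q-f$, and put
$$z'=z-ze''+\delta v,\qquad e_0=e'+g_2.$$
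Then $e_0z'^*z'e_0=e'z^*ze'+\delta^2g_2$. Since $g_1\precsim e'$, the projection $e_0$ is full. ∎

The next lemma is an analog of the density of the matrices that have a cyclic vector.

**2.5. Lemma.** *Let $A$ be as in Lemma 2.3 and let $m\ge1$. For a dense set of $x\in A$, there are a full projection $e$ and elements $k_0,\dots,k_{m-1}\in eA$ such that*
$$k_ix^je=\delta_{ij}e\qquad(0\le i,j<m).$$

*Proof.* For $m=1$, take $e=k_0=1$. Suppose that $x,e,k_i$ satisfy the equations for $m$. We find an arbitrarily small perturbation of $x$ that works for $m+1$.

Write $e=e_1+e_2$ with both projections full. Replace $e$ by $e_1$ and $k_i$ by $e_1k_i$. The equations still hold, and now $k_ie_2=0$ for all $i$. The element
$$\Pi=\sum_{j<m}x^jek_j$$
is an idempotent with $\Pi e_2=0$ and $\Pi x^je=x^je$ for $j<m$. The projection $q$ with $qA=(1-\Pi)A$ dominates $e_2$, so it is full.

Apply Lemma 2.4 to $z=(1-\Pi)x^me$, and put $x'=x+(z'-z)k_{m-1}$. This is as close to $x$ as we wish, and
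$$x'^je=x^je\quad(j<m),\qquad (1-\Pi)x'^me=z'.$$
Choose $l\in e_0A$ with $lz'e_0=e_0$. The equations for $m+1$ then hold with $x'$, $e_0$, and
$$k_m'=l(1-\Pi),\qquad k_i'=e_0k_i-e_0k_ix'^me_0k_m'\quad(i<m).\qquad∎$$

We use the following case of Ballantine's description of $P_3(M_n)$ ([3], Theorem 3; see also [6]): *a matrix with positive determinant whose numerical range contains $0$ in its interior is a product of three positive definite matrices.*

**2.6. Lemma.** *Let $A$ be as in Lemma 2.3 and let $u\in U_0(A)$. If $quq=qu^2q=0$ for some full projection $q$, then $u\in P_3(A)^-$.*

*Proof.* Let $\pi$ be an irreducible representation. A unit vector in the range of $\pi(q)$ gives a probability measure $\mu$ on the spectrum of $\pi(u)$ with $\int\zeta\,d\mu=\int\zeta^2\,d\mu=0$.

We claim that this spectrum meets every closed arc of length $2\pi/3$. By rotation, it suffices to consider $\{e^{i\theta}:|\theta|\le\pi/3\}$. The function
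$$(2\cos\theta-1)(1+\cos\theta)=\cos\theta+\cos2\theta$$
has integral zero. Off the arc it is strictly negative, except at $\theta=\pi$. If the spectrum missed the arc, $\mu$ would be the point mass at $-1$, whose first moment is not zero. This proves the claim.

Let $I_1,\dots,I_8$ be the open arcs of length $3\pi/4$ centered at the eighth roots of unity. Every open half-circle contains one of them. By Lin's theorem [12], every element of $U_0(A)$ is a limit of unitaries with finite spectrum. Let $w$ be such a unitary, close enough to $u$ that the spectrum of $\pi(w)$ meets every $I_j$, for every $\pi$. The spectral projections $\chi_{I_j}(w)$ are then full.

Given $n$, Lemma 2.3(2) places $w$ in a finite-dimensional subalgebra whose summands have size at least $n$, so that each component of $w$ has an eigenvalue in every $I_j$. No component has its spectrum in a closed half-circle. Hence each has $0$ in the interior of its numerical range.

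Multiply each component by a scalar $e^{i\theta}$, with $|\theta|\le\pi/n$, to make its determinant $1$. The condition on the numerical range is preserved. By Ballantine's theorem, the resulting element belongs to $P_3(A)$, and it is within $\pi/n$ of $w$. ∎

**2.7. Theorem.** *Let $A$ be a unital C\*-algebra with real rank zero and no nonzero finite-dimensional representations. Then $P_4(A)^-=\mathrm{Inv}_0(A)^-$.*

*Proof.* Clearly $P_4(A)\subseteq\mathrm{Inv}_0(A)^-$. Since $\mathrm{Inv}_0(A)$ is open, it suffices for the converse to consider $x\in\mathrm{Inv}_0(A)$ satisfying the conclusion of Lemma 2.5 with $m=5$.

The idempotent $p_0=x^2ek_2$ is full, and $p_0x^jp_0=0$ for $j=\pm1,\pm2$. Thus $p_j=x^jp_0x^{-j}$, for $j=0,1,2$, are mutually orthogonal idempotents. Put $p_3=1-p_0-p_1-p_2$ and $s=(\sum_jp_j^*p_j)^{1/2}$. Then $s$ is invertible and $s^2p_j=p_j^*s^2$. So the elements $q_j=sp_js^{-1}$ are orthogonal projections.

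Let $y=sxs^{-1}$, with polar decomposition $y=u|y|$. Then $u\in U_0(A)$. For $j=0,1$ we have $yq_j=q_{j+1}y$, so $y^*yq_j=y^*q_{j+1}y$ is selfadjoint. Hence $|y|$ commutes with $q_j$, and $uq_j=q_{j+1}u$. It follows that $q_0uq_0=q_0u^2q_0=0$.

Lemma 2.6 gives $u\in P_3(A)^-$, whence $y\in P_4(A)^-$. By similarity invariance, $x\in P_4(A)^-$. ∎

Three factors never suffice.

**2.8. Proposition.** *In any nonzero unital C\*-algebra, $\|1+abc\|\ge1$ for all positive $a,b,c$.*

*Proof.* Otherwise $w=-abc$ has positive invertible real part, and $a,b,c$ are invertible. Then $-ab=wc^{-1}$ is similar to $c^{-1/2}wc^{-1/2}$, whose spectrum lies in the open right half-plane. But $-ab$ is also similar to the negative element $-a^{1/2}ba^{1/2}$. ∎

**2.9. Theorem.** *Let $A$ be either a unital C\*-algebra of real rank zero, or an infinite-dimensional simple unital direct limit with slow dimension growth as in [14]. Then $A$ has the APFP if and only if $P_4(A)$ is dense in $A$. In no case is $P_3(A)$ dense.*

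*Proof.* Suppose $A$ has the APFP. Then $\mathrm{Inv}_0(A)$ is dense, and $A$ has no nonzero finite-dimensional representations ([14], Proposition 2.7). In the second case, $A$ has real rank zero by Theorem 4.9 of [14]. Apply Theorem 2.7. The converse is trivial, and the last statement follows from Proposition 2.8. ∎

**2.10. Example.** Four is the exact number of factors for every type II₁ factor and every unital AF algebra without nonzero finite-dimensional quotients. Theorem 2.7 does not assume stable rank one, so it also gives $P_4(A)^-=\mathrm{Inv}_0(A)^-$ for properly infinite von Neumann algebras and for unital purely infinite simple C\*-algebras.

## 3. Some vector bundles

**3.1. Notation.** All bundles are complex. We write $\theta^k$ for the trivial bundle of rank $k$, and $kE$ for the sum of $k$ copies of $E$. For a bundle $E$ over a connected finite CW complex, let $c(E)=\sum_kc_k(E)t^k$ be its rational Chern polynomial, and define its *defect* by
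$$\operatorname{def}(E)=\operatorname{rank}(E)-\deg_t c(E)\ge0 .$$
By the Künneth formula, the defect is additive for external direct sums over product spaces. If $E$ has a trivial subbundle of rank $d$, then $\operatorname{def}(E)\ge d$.

An *even complex* is a connected finite CW complex with cells only in even dimensions. For such a space, $K^1=0$ and the Chern character is injective on $K^0$.

We want bundles $V,W$ such that $rV\oplus sW$ is stably trivial, while the smaller sums $gV\oplus hW$ have bounded defect as the rank of $W$ grows. Related questions about multiples of a bundle are treated by Rørdam and Villadsen [19]. We do the algebra first.

**3.2. Lemma.** *Let $r,s$ be relatively prime positive integers, and let $v,g,h$ be integers with $v\ge r$, $0\le g<r$, and $0\le h\le s$. Let $\Lambda$ be the algebra of symmetric polynomials over $\mathbf Q$ in $x_1,\dots,x_s$, and put $f(t)=\prod_i(1-x_it)$. Let $\mathfrak a$ be the ideal generated by the coefficients of $t^k$, for $k>v$, in $f(t)^{-r/s}$. Then the coefficient of $t^{gs+hv-gh}$ in $f(t)^{g-hr/s}$ does not belong to $\mathfrak a$.*

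*Proof.* Let $J_\lambda$ be the Jack polynomials with parameter $\alpha=s/r$. We need three standard facts ([20]; [13], VI.10).

First, the $J_\lambda$, for partitions $\lambda$ with at most $s$ parts, form a basis of $\Lambda$. Second, by the Pieri rule, $J_{(k)}J_\mu$ is a linear combination of those $J_\lambda$ for which $\lambda/\mu$ is a horizontal strip of $k$ boxes; in particular $\lambda_1\ge k$. Third, specializing all the power sums in one set of variables of the Cauchy identity to a number $X$ gives
$$f(t)^{-X/\alpha}=\sum_\lambda b_\lambda\Big(\prod_{(i,j)\in\lambda}\big(X-(i-1)+\alpha(j-1)\big)\Big)J_\lambda\,t^{|\lambda|},\tag{1}$$
where $b_\lambda>0$ does not depend on $X$.

When $X=1$, the factor at $(2,1)$ vanishes. So the generators of $\mathfrak a$ are scalar multiples of the $J_{(k)}$ with $k>v$. By the Pieri rule, $\mathfrak a$ lies in the span of the $J_\lambda$ with $\lambda_1>v$.

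Now take $X=h-\alpha g$, so that the left side of (1) is $f(t)^{g-hr/s}$. The factor at $(i,j)$ vanishes only if
$$s(j-1-g)=r(i-1-h).$$
In that case $r$ divides $j-1-g$. Since $j-1-g>-r$, we get $j>g$, and then $i>h$.

Let $\lambda$ have $h$ rows of length $v$ followed by $s-h$ rows of length $g$. It contains no box with $j>g$ and $i>h$, so $J_\lambda$ has nonzero coefficient in (1). Since $\lambda_1\le v$ and $|\lambda|=gs+hv-gh$, the result follows. ∎

**3.3. Proposition.** *Let $r,s$ be relatively prime positive integers and let $v\ge r$. There are an even complex $Z$ of dimension at most $2sv$ and bundles $V,W$ over $Z$, of ranks $s$ and $v$, such that:*

(1) *$rV\oplus sW$ is stably trivial.*

(2) *$\operatorname{def}(gV\oplus hW)\le gh$ whenever $0\le g<r$ and $0\le h\le s$.*

*Proof.* Let $V,W$ be the universal bundles over $BU(s)\times BU(v)$, and let $R$ be the rational cohomology ring of this space. Let $u_k$ be the sum of the $k$th powers of the Chern roots of $rV\oplus sW$, an integral class of degree $2k$. Let $T$ be the homotopy fiber of
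$$(u_1,\dots,u_{s+v}):BU(s)\times BU(v)\longrightarrow\prod_{k=1}^{s+v}K(\mathbf Z,2k).$$
Since $r$ and $s$ are relatively prime, this map is surjective on $\pi_2$. So $T$ is simply connected.

The equations
$$r\sum_{i=1}^sx_i^k+s\sum_{j=1}^vy_j^k=0\qquad(1\le k\le s+v)$$
have only the zero solution over $\mathbf C$. Indeed, after collecting equal nonzero values, which have positive total weights, any other solution would contradict the invertibility of a Vandermonde matrix. Thus $u_1,\dots,u_{s+v}$ form a homogeneous system of parameters in the polynomial ring $R$, and $R$ is free over the polynomial subring they generate. The Eilenberg–Moore spectral sequence gives
$$H^*(T;\mathbf Q)=H:=R/(u_1,\dots,u_{s+v}).$$
This ring is concentrated in even degrees. Its Poincaré polynomial
$$\frac{\prod_{k\le s+v}(1-q^{2k})}{\prod_{k\le s}(1-q^{2k})\prod_{k\le v}(1-q^{2k})}$$
has degree $2sv$.

Every simply connected space receives a rational homology equivalence from a CW complex with one cell for each element of a homogeneous basis of its rational homology. (The cells are attached inductively, using the rational relative Hurewicz theorem; see [9], §9.) Let $Z\to T$ be such a map, and pull $V$ and $W$ back to $Z$. Then $Z$ is an even complex of dimension $2sv$ with rational cohomology $H$.

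In $H[[t]]$, differentiation with respect to $t$ gives
$$r\,c(V)'c(W)+s\,c(V)c(W)'=c(V)c(W)\sum_{k\ge1}(-1)^{k-1}u_kt^{k-1}.$$
The left side has degree less than $s+v$, and the right side is divisible by $t^{s+v}$. Hence all the $u_k$ vanish in $H$. The Chern character of $rV\oplus sW$ is therefore its rank, which proves (1).

In the notation of Lemma 3.2, the assignments $c(V)\mapsto f(t)$ and $c(W)\mapsto f(t)^{-r/s}$ define a homomorphism $R\to\Lambda/\mathfrak a$. It sends $c(V)^rc(W)^s$ to $1$, so it annihilates the $u_k$ and factors through $H$. That lemma now shows that $c(V)^gc(W)^h$ has degree at least $gs+hv-gh$. This proves (2). ∎

## 4. Simple examples without real rank zero

**4.1. Notation.** We write $\mathrm{End}(E)$ for the C\*-algebra of endomorphisms of a Hermitian bundle $E$. A unital homomorphism $\varphi:B\to B'$ is *norming* on $F\subseteq B$ if $\|\pi(\varphi(x))\|=\|x\|$ for all $x\in F$ and all irreducible representations $\pi$ of $B'$.

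We shall construct systems $(A_n,\varphi_n)$ of separable unital subhomogeneous algebras, with injective unital maps. When $A_n$ has been constructed, we choose a dense sequence in it. We let $F_n\subseteq A_n$ consist of the images of the first $n$ terms of the sequences chosen in $A_1,\dots,A_n$. The $F_n$ increase and have dense union in the limit $A$. We use three standard observations.

(a) If each $\varphi_n$ is norming on $F_n$, then $A$ is simple. Indeed, every unital representation of $A$ is isometric on a dense set.

(b) If each element of $\varphi_n(F_n)$ is within $1/n$ of an invertible element, for every $n$, then $A$ has stable rank one.

(c) Suppose there are states $\sigma_n$ on $A_n$ with $\|\tau\circ\varphi_n-\sigma_n\|\le4/n$ for every tracial state $\tau$ on $A_{n+1}$. Then $A$ has a unique tracial state, since any two differ by at most $8/n$ in norm on $A_n$.

The next lemma is a form of the usual stable rank argument for diagonal maps [21, 7]. It matters here that $R$ does not depend on $M$.

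**4.2. Lemma.** *Let $E_1,\dots,E_M$ be bundles over a compact space, each isomorphic to a subbundle of $\theta^R$. Let $f_i\in\mathrm{End}(E_i)$, and let $c\in M_K$ be a constant matrix whose kernel has dimension at least $R$. Then $f_1\oplus\dots\oplus f_M\oplus c$ is a limit of invertible elements of $\mathrm{End}(E_1\oplus\dots\oplus E_M\oplus\theta^K)$.*

*Proof.* Let $1-p$ be the projection onto the kernel of $c$. Our element equals
$$(1\oplus\dots\oplus1\oplus c)\prod_{i=1}^M(1\oplus\dots\oplus f_i\oplus\dots\oplus1\oplus p).$$
It suffices to approximate each factor, and this is clear for the first. For the others, the kernel of $p$ contains a copy of $E_i$. On $E_i\oplus E_i$, the element $f_i\oplus0$ is the limit of the invertible elements $\begin{pmatrix}f_i&\eta\\ \eta&0\end{pmatrix}$ as $\eta\to0$. On the rest of the kernel, use $\eta\cdot 1$. ∎

**4.3. Theorem.** *Let $\varepsilon>0$. There is an infinite-dimensional simple unital direct limit*
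$$A=\varinjlim\big(C(X_n,M_{r_n})\oplus M_{s_n}\big),$$
*where the $X_n$ are connected finite CW complexes with $\dim(X_n)/r_n\le\varepsilon$, such that $A$ has the APFP, a unique tracial state, and real rank one.*

*Proof.* We first obtain $\dim(X_n)/r_n\le3$. At each stage, $r_n$ and $s_n$ will be relatively prime, and $X_n=[0,1]\times Y_n$ for an even complex $Y_n$ of dimension at most $2r_n$.

Begin with $r_1=s_1=1$ and $Y_1$ a point. Let $a_1=(t,0)\in C([0,1])\oplus\mathbf C=A_1$, and let $a_n$ be its image in $A_n$. We maintain the following condition.

(∗) The first component of $a_n$ has the form $tD_n(y)+b_n(y)$, with $D_n,b_n\in C(Y_n,M_{r_n})$. Here $D_n$ is a projection onto a trivial bundle of rank $d_n$, the element $b_n$ is positive with finite spectrum, and $D_nb_n=0$. The range bundle $G_n$ of $b_n$ satisfies $\operatorname{def}(G_n)<d_n$.

For $n=1$ this holds with $D_1=1$ and $b_1=0$.

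*The inductive step.* Write $r,s,Y$ for $r_n,s_n,Y_n$. Choose finitely many irreducible representations of $A_n$ such that each element of $F_n$ attains its norm in one of them, and each noninvertible element of $F_n$ is singular in one of them. Let $\rho:A_n\to M_K$ be the sum of $r$ copies of each.

Choose $v\ge r$ so large that
$$r(rs+2)+1+rs\le sv/n,\tag{2}$$
and take $Z,V,W$ from Proposition 3.3. Choose $N\ge K$ such that $\theta^N\oplus rV\oplus sW$ is trivial. Put
$$M=N(rs+2),\qquad Y_{n+1}=Y^M\times Z^N,\qquad r_{n+1}=Mr+K+N(rs+sv).$$
Then $Y_{n+1}$ is an even complex of dimension at most $2Mr+2Nsv\le2r_{n+1}$.

Let $V_j,W_j$ be the pullbacks of $V,W$ from the $j$th copy of $Z$. The bundle
$$\theta^{Mr+K}\oplus\bigoplus_{j=1}^N(rV_j\oplus sW_j)$$
is trivial: since $Mr+K\ge N$, the summands can be absorbed into the trivial part one at a time. Fix a unitary trivialization over $Y_{n+1}$, and a point $x_*\in\{0\}\times Y$.

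For $(f,b)\in A_n$, define the first component of $\varphi_n(f,b)$ at the point $(t,y_1,\dots,y_M,z_1,\dots,z_N)$ to be
$$\bigoplus_{i=1}^Mf(t,y_i)\ \oplus\ \rho(f,b)\ \oplus\ \bigoplus_{j=1}^N\big(f(x_*)\otimes1_{V_j}\oplus b\otimes1_{W_j}\big).\tag{3}$$

Next choose a prime $s_{n+1}>r_{n+1}$ with $s_{n+1}\ge n(K+rs)$. Since $r$ and $s$ are relatively prime, we can write $s_{n+1}=K+lr+l's$ with $0\le l<s$ and $l'\ge0$. Define the second component of $\varphi_n(f,b)$ to be
$$\rho(f,b)\oplus(f(x_*)\otimes1_l)\oplus(b\otimes1_{l'}).\tag{4}$$
The resulting map $\varphi_n$ is unital and injective.

We check (∗). Take $D_{n+1}=\bigoplus_iD_n(y_i)$, so that $d_{n+1}=Md_n$. The first component of $a_n$ has rank $g\le r-d_n<r$ at $x_*$, and its second component has some rank $h\le s$. By (3), $b_{n+1}$ has finite spectrum. Its range $G_{n+1}$ is the external sum of $M$ copies of $G_n$, a trivial bundle of rank at most $K$, and $N$ copies of $gV\oplus hW$. Hence
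$$\operatorname{def}(G_{n+1})\le M(d_n-1)+K+Nrs<Md_n.$$
This completes the construction.

*The limit has the APFP.* Both (3) and (4) contain $\rho$, so $A$ is simple by 4.1(a). It is clearly infinite-dimensional.

Let $x\in F_n$ be noninvertible. Lemma 4.2 applies to the sum of the first two terms of (3). The third term of (3) and the element (4) lie in finite-dimensional unital subalgebras of their respective corners. So $\varphi_n(x)$ is a limit of invertible elements, and $A$ has stable rank one.

By (2), the summands $b\otimes1_{W_j}$ occupy at least the fraction $1-1/n$ of the rank in (3). The same holds for $b\otimes1_{l'}$ in (4). Thus 4.1(c) applies, with $\sigma_n(f,b)$ the normalized trace of $b$. Hence $A$ has a unique tracial state $\tau$, which is faithful by simplicity.

A constant rank one projection in $C(X_n,M_{r_n})$ has trace in $(0,1/r_n]$, and $r_n\to\infty$. So $\tau_*(K_0(A))$ is dense in $\mathbf R$. Finally, $K_1(A_n)=K^1(Y_n)=0$. Robert's theorem now shows that $A$ has the APFP.

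*The real rank is not zero.* Suppose it is. Then for some $n$ there is an invertible selfadjoint element of $A_n$ at distance less than $\frac12$ from $a_n-\frac12$. Let $k$ be its first component. Let $P_t$ be the bundle over $Y_n$ formed by the positive spectral subspaces of $k(t,\cdot)$. By homotopy invariance, $P_0\cong P_1$.

If $\xi\neq0$ is in the range of $D_n(y)$, then $\langle k(1,y)\xi,\xi\rangle>0$. So orthogonal projection embeds the range of $D_n$ in $P_1$. If $\xi\ne0$ is orthogonal to the fiber of $G_n$ at $y$, then $\langle k(0,y)\xi,\xi\rangle<0$. So orthogonal projection embeds $P_0$ in $G_n$. Thus $G_n$ has a trivial subbundle of rank $d_n$, contradicting (∗).

Stable rank one implies real rank at most one [5], so the real rank of $A$ is one. To finish, tensor the system with $M_m$, where $m\ge3/\varepsilon$. This preserves the APFP ([14], Theorem 3.4) and the other properties established above. ∎

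The algebra just constructed has many projections. We now show that the APFP does not force the existence of any nontrivial ones. The building blocks are related to those of Jiang and Su [10] and of Elliott and Villadsen [8].

**4.4. Definition.** For unital C\*-algebras $C$ and $D$, with $D$ nuclear, put
$$I(C,D)=\{f\in C([0,1],C\otimes D):f(0)\in C\otimes1,\ f(1)\in1\otimes D\}.$$
A bundle $E$ over $Y=\mathbf{CP}^{l_1}\times\dots\times\mathbf{CP}^{l_m}$ is *admissible* if
$$E\cong\theta^e\oplus l_1L_1\oplus\dots\oplus l_mL_m,\qquad e<\#\{i:l_i=1\},$$
where $L_i$ is the pullback of a nontrivial line bundle on the $i$th factor. A *block* is an algebra $I(\mathrm{End}(E),M_k)$ with $E$ admissible and $k\ge1$.

**4.5. Lemma.** *A block has no projections other than $0$ and $1$.*

*Proof.* A nontrivial projection has endpoint values $p\otimes1$ and $1\otimes q$, where $j=\operatorname{rank}(q)$ satisfies $0<j<k$. The range $P\subseteq E$ of $p$ then satisfies $kP\cong jE$. With $\sigma=j/k$, we get
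$$c(P)=\prod_i(1+c_1(L_i)t)^{\sigma l_i},\qquad c(P^\perp)=\prod_i(1+c_1(L_i)t)^{(1-\sigma)l_i}.$$
Since $c_1(L_i)^{l_i}\ne0$, the $i$th factors have degrees at least $\lceil\sigma l_i\rceil$ and $\lceil(1-\sigma)l_i\rceil$. By the Künneth formula,
$$\operatorname{rank}(E)\ge\deg c(P)+\deg c(P^\perp)\ge\sum_il_i+\#\{i:l_i=1\}>\operatorname{rank}(E),$$
a contradiction. ∎

**4.6. Lemma.** *Let $B$ be a block, let $F\subseteq B$ be finite, and let $n\ge1$. There are a block $B'$ and an injective unital homomorphism $\psi:B\to B'$ such that $K_1(\psi)=0$, $[1]\in nK_0(B')$, and each element of $\psi(F)$ is within $1/n$ of an invertible element.*

*Proof.* Write $B=I(C_1,M_k)$ with $C_1=\mathrm{End}(E_1)$. We construct an auxiliary system $C_m=\mathrm{End}(E_m)$, with every $E_m$ admissible, and with finite sets $F_m\subseteq C_m$ chosen as in 4.1.

Suppose $E_m$ is given, over $Y=\prod_i\mathbf{CP}^{l_i}$. Choose $R$ such that $E_m$ embeds in $\theta^R$. As in Theorem 4.3, choose finitely many point evaluations that detect the norms and the noninvertibility of elements of $F_m$. Let $\rho:C_m\to M_K$ be the sum of $m!R$ copies of each. Choose a multiple $M>K$ of $m!$.

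Put $d=m!\,(\max_il_i)!$, and let $\mu:Y\to Y$ be the surjection that raises all homogeneous coordinates to the $d$th power. With $\pi_i:Y^M\to Y$ the coordinate projections, define $E_{m+1}$ and the connecting map by
$$E_{m+1}=\bigoplus_{i=1}^M(\mu\pi_i)^*E_m\oplus\theta^K,\qquad f\mapsto\bigoplus_{i=1}^M(f\circ\mu\pi_i)\oplus\rho(f).$$
The bundle $E_{m+1}$ is admissible because $M>K$. By 4.1 and Lemma 4.2, the limit $C$ is simple and has stable rank one. Also $K_1(C)=0$.

The ring $K^0(Y)=K_0(C_m)$ is generated by $1$ and the classes $\eta_i=[H_i]-1$, where $H_i$ is the Hopf bundle on the $i$th factor. We have $\eta_i^{l_i+1}=0$, so
$$\mu^*\eta_i=\sum_{j=1}^{l_i}\binom dj\eta_i^j.$$
Each coefficient $\binom dj=\frac dj\binom{d-1}{j-1}$ is divisible by $m!$. So are $M$ and the number of point evaluations in $\rho$. Hence the connecting map sends $K_0(C_m)$ into $m!K_0(C_{m+1})$. These groups are torsion free, so $K_0(C)$ is a rational vector space.

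Let $Q=\varinjlim M_{k\cdot m!}$ be the universal UHF algebra. Then $I(C,Q)$ is the direct limit of the blocks $I(C_m,M_{k\cdot m!})$. It is a continuous field over $[0,1]$ whose fibers $C$, $C\otimes Q$, and $Q$ are simple, with stable rank one and trivial $K_1$. Every such field has stable rank one ([1], §1).

Evaluation at the endpoints gives an exact sequence
$$0\to K_0(I(C,Q))\to K_0(C)\oplus K_0(Q)\to K_0(C\otimes Q)\to K_1(I(C,Q))\to0 .$$
The map $K_0(C)\to K_0(C\otimes Q)$ is an isomorphism. Therefore $K_1(I(C,Q))=0$ and $K_0(I(C,Q))\cong\mathbf Q$. Since $K_1(B)$ is finitely generated, we may take $B'=I(C_m,M_{k\cdot m!})$ for $m$ sufficiently large. ∎

**4.7. Lemma.** *Let $B$ be a block, let $F\subseteq B$ be finite, and let $n\ge2$. There are a block $B'$, an injective unital homomorphism $\varphi:B\to B'$ that is norming on $F$, and a state $\sigma$ on $B$, such that $\|\tau\circ\varphi-\sigma\|\le4/n$ for every tracial state $\tau$ on $B'$.*

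*Proof.* Write $B=I(\mathrm{End}(E),M_k)$, where $E$ has rank $r$ over $Y$. For $f\in B$, write $f(0)=f_0\otimes1$ and $f(1)=1\otimes f_1$.

Choose evaluations $\rho_1,\dots,\rho_N:B\to M_{rk}$ at points of $[0,1]\times Y$, with $N\ge n$, such that their sum $\rho:B\to M_K$ preserves the norms of the elements of $F$. Here $K=Nrk$. Over $Y\times(\mathbf{CP}^{rk})^N$, put
$$E'=E\oplus\bigoplus_{j=1}^N(rk)H_j,\qquad\beta(f)=f_0\oplus\bigoplus_{j=1}^N\rho_j(f)\otimes1_{H_j},$$
where the $H_j$ are the Hopf bundles on the new factors. Then $E'$ is admissible.

We claim that $\beta\otimes1_K$ and $1_{E'}\otimes\rho$ are homotopic as unital homomorphisms $B\to\mathrm{End}(E')\otimes M_K$. Moving the interval coordinate to $1$ deforms $f_0\otimes1_k$ to $1_E\otimes f_1$, and deforms each $\rho_j(f)$ to $1_r\otimes f_1$. Unitarily equivalent finite-dimensional representations are homotopic. Hence $\beta\otimes1_k$ is homotopic to $f\mapsto1_{E'}\otimes f_1$. Both maps in the claim are therefore homotopic to $f\mapsto1_{E'}\otimes f_1\otimes1_{Nr}$.

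Let $\gamma_t$ be the resulting homotopy from $\beta\otimes1_K$ to $1_{E'}\otimes\rho$, extended to be constant for $t\le0$ and for $t\ge1$. Define
$$\varphi(f)(t)=\bigoplus_{i=0}^{n-1}\gamma_{nt-i}(f).$$
This maps $B$ into $B'=I(\mathrm{End}(E'),M_{nK})$. It is injective, since every value $f(t)$ occurs as a summand along the homotopy.

For each $t$, all but at most one of the $n$ summands equal $\beta(f)\otimes1$ or $1\otimes\rho(f)$. Every irreducible representation of $B'$ is, up to multiplicity, a point evaluation. So $\varphi$ is norming on $F$. Moreover, in each point evaluation, copies of $\rho$ occupy at least the fraction
$$\Big(1-\frac1n\Big)\frac{K}{K+r}\ge1-\frac2n$$
of the rank. The trace estimate follows, with $\sigma$ the normalized trace of $\rho$. ∎

**4.8. Theorem.** *There is a simple separable unital nuclear C\*-algebra that has the APFP, a unique tracial state, and no projections other than $0$ and $1$.*

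*Proof.* Start with any block, for instance the one given by the Hopf bundle over $\mathbf{CP}^1$ and $k=1$. At stage $n$, apply Lemma 4.6 to $F_n$, and then Lemma 4.7 to its image, both with parameter $n+1$. Let $\varphi_n$ be the composite map, and let $A$ be the limit.

Then $A$ is separable, nuclear, and infinite-dimensional. By 4.1, it is simple, has stable rank one, and has a unique tracial state $\tau$. By Lemma 4.6, $K_1(A)=0$ and $\tau_*(K_0(A))\supseteq\mathbf Q$. So $A$ has the APFP by Robert's theorem. Every projection in $A$ is unitarily equivalent to one in a block, and is therefore $0$ or $1$ by Lemma 4.5. ∎

**4.9. Remark.** Neither example absorbs the Jiang–Su algebra $\mathcal Z$. Indeed, Rørdam [18] showed that a finite simple unital exact $\mathcal Z$-stable algebra has real rank zero if its $K_0$ group has dense image in the affine functions on traces. Together with Robert's theorem, this also shows that four factors suffice in every simple unital exact $\mathcal Z$-stable algebra with the APFP.

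The examples show that Theorem 2.9 does not cover all algebras with the APFP, even among the simple nuclear ones. We have not settled the following.

**4.10. Question.** Is $P_4(A)$ dense in every unital C\*-algebra $A$ with the APFP?
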